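\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Open Problem}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\XL}{\textsf{XL}}
\newcommand{\Oh}{\mathcal{O}}

\title{Submodular Functions and Separator Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a submodular function on the subsets of an $n$-element set. We prove that if one set can be turned into another by adding and removing single elements while $f$ stays below a threshold, then $2n(n+1)$ moves suffice. The bound does not depend on the values of $f$ and is tight up to a constant factor. It yields a classification of threshold reconfiguration for Boolean cost functions with unary costs into \textsf{P}, \NP-complete and \PSPACE-complete cases. The same argument applies to $s$-$t$-separators of arbitrary size. Under token jumping, $2n(r+1)$ jumps suffice, where $r$ is the number of tokens beyond the size of a minimum separator. The problem is therefore \NP-complete on general graphs, which answers a question of Gomes et al., and we solve it in polynomial time for every fixed $r$. Token sliding behaves differently. Although polynomial for $r=0$, it is \PSPACE-complete for $r=1$, and for $r=2$ it is \XL-complete when parameterized by the number of tokens. This answers a second question of the same authors for sliding.
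\end{abstract}

\section{Introduction}

This paper is about reconfiguring separators that need not be minimum and, more generally, sets of bounded submodular cost. An \emph{$s$-$t$-separator} of a graph $G$, or simply a separator, is a subset of $V(G)\setminus\{s,t\}$ that meets every path from $s$ to $t$. In \textsc{Vertex Separator Reconfiguration (VSR)} we are given two separators $A$ and $B$ of size $k$, viewed as placements of tokens. We ask whether $A$ can be turned into $B$ by moving one token at a time so that the tokens always form a separator. Under token jumping (TJ) a token may move to any free vertex. Under token sliding (TS) it must follow an edge. We write $\lambda$ for the minimum size of a separator and call $r=k-\lambda$ the number of \emph{spare} tokens.

\paragraph{Motivation.}
Most natural reachability problems in reconfiguration are either in \textsf{P} or \PSPACE-complete. The best-known exception is \textsc{Vertex Cover Reconfiguration} on bipartite graphs, which Lokshtanov and Mouawad~\cite{LM} proved \NP-complete under token jumping. Bipartite vertex covers are special separators, and separators are governed by a submodular function, so one wants to know how far the exception extends. The question also has a physical meaning. The energy of a ferromagnetic Ising model is submodular, and the least threshold at which two states become connected is the energy barrier between them~\cite{Mid}.

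\paragraph{Related work.}
Gomes, Nogueira, and dos Santos~\cite{GNS} introduced VSR. Building on~\cite{LM}, they showed that TJ-VSR is \NP-hard and TS-VSR is \PSPACE-hard on bipartite graphs. Membership in \NP{} was established for the instances that come from bipartite vertex covers, where $\Oh(n^4)$ moves suffice~\cite{LM}. Gomes, Legrand-Duchesne, Mahmoud, Mouawad, Okamoto, dos Santos, and van der Zanden~\cite{MSR} proved that reachability is polynomial in both models when $r=0$. They asked whether TJ-VSR is in \NP{} (their Open Problem~1) and whether VSR is fixed-parameter tractable in $k$ (their Open Problem~2). They also proposed the study of separators of size $\lambda+r$.

For submodular functions, Ohsaka and Matsuoka~\cite{OM} treat the opposite constraint, where the value must stay \emph{above} a threshold, and obtain \PSPACE-hardness. Middleton~\cite{Mid} proved \NP-hardness of barriers for self-avoiding interfaces. Boolean reconfiguration without costs was classified by Gopalan et al.~\cite{GKMP}, and its shortest-path version by Mouawad et al.~\cite{MNPR}.

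Several of our tools have precedents. Uncrossing a sequence with a cheapest set is the standard route to monotonicity in graph searching~\cite{BS}, to lean tree-decompositions~\cite{Tho}, and to monotone homotopies~\cite{CMO}. As in~\cite{LM}, we pass through the cheapest solutions of a component. Our algorithm for fixed $r$ adapts the commitment technique of Tamaki~\cite{Tam} and Nagamochi~\cite{Nag}. Bulteau, Marchand, and Ponty~\cite{BMP} connected Tamaki's algorithm to bipartite independent set reconfiguration. Our sliding reductions borrow the view of a robot moving through toggles and locks from Demaine et al.~\cite{DGLR}, and the use of synchronized tapes from Bousquet et al.~\cite{BDMMP}.

\paragraph{Our results.}
Our main result is that submodularity alone forces short reconfiguration sequences. For every submodular function on $n$ elements and every threshold, two sets that are connected at all are connected by $2n(n+1)$ moves (Theorem~\ref{thm:sets}). Quadratically many moves can be necessary (Theorem~\ref{thm:lower}). The key step maintains an interval that can be swept monotonically and shows that every improvement enlarges it. The number of improvements is then bounded regardless of the numbers involved.

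We prove this on lattices, in a form that also covers separators. TJ-VSR always admits sequences of at most $2n(r+1)$ jumps and is thus \NP-complete (Theorem~\ref{thm:jump}). This settles Open Problem~1 of~\cite{MSR} and improves the $\Oh(n^4)$ bound of~\cite{LM} to $\Oh(n^2)$, even for weighted and directed graphs. We also solve TJ-VSR in time $n^{\Oh(r+1)}$ (Theorem~\ref{thm:xp}). For Boolean cost functions with unary costs, a local form of submodularity is exactly what separates \NP{} from \PSPACE-completeness, and we obtain a full trichotomy (Theorem~\ref{thm:tri}).

For sliding, the algorithm of~\cite{MSR} cannot be extended: a single spare token makes TS-VSR \PSPACE-complete (Theorem~\ref{thm:pspace}). With two spare tokens the problem is \XL-complete for parameter $k$ (Theorem~\ref{thm:xl}), and hence $\textsf{W}[i]$-hard for every $i$. This answers Open Problem~2 of~\cite{MSR} negatively for sliding. We do not treat its jumping half.

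\paragraph{Open problems.}
Our \XL-hardness proof needs the second spare token to read the input, and our quadratic lower bound uses weights. This leaves two questions.

\begin{question}
Is TS-VSR with $r=1$ fixed-parameter tractable for parameter $k$?
\end{question}

\begin{question}
Can TJ-VSR require $\Omega(n^2)$ jumps on unweighted graphs?
\end{question}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$.

\paragraph{Lattices.}
Lattices are finite, with meet $\wedge$, join $\vee$, and intervals $[x,y]=\{z : x\le z\le y\}$. The \emph{height} is the largest number of elements in a chain, minus one. A function $f$ is \emph{submodular} if $f(x\wedge y)+f(x\vee y)\le f(x)+f(y)$ for all $x,y$. Set functions may take the value $\infty$. A \emph{flip} adds or removes one element.

\paragraph{Complexity.}
Under token addition/removal (TAR) with budget $K$, each move is a flip and every set must be a solution of weight at most $K$. Weights are $1$ unless stated otherwise. The class \XL{} consists of the parameterized problems decidable in space $g(k)\log n$ for a computable $g$. Hardness for \XL{} refers to parameterized reductions running in space $\Oh(g(k)+\log n)$. We use the following known results.

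\begin{theorem}\label{thm:known}
\textsc{Vertex Cover Reconfiguration} under TAR or TJ is \PSPACE-complete on general graphs~\cite{Ito,KMM} and \NP-complete on bipartite graphs~\cite{LM}. \textsc{Independent Set Reconfiguration} under TJ, parameterized by the number of tokens, is \XL-complete~\cite{BGS}.
\end{theorem}

\section{Uncrossing and general observations}

We first isolate the property that our applications have in common.

\begin{definition}[Step system]
A \emph{step system} consists of a lattice $L$, a submodular function $f\colon L\to\mathbb R$, and a set of pairs $x\to y$ with $x\le y$, called \emph{steps}. For every step $x\to y$ and every $c\in L$ we require:
\begin{itemize}
\item[(U1)] if $c$ minimizes $f$ on $[c,y\vee c]$, then $x\wedge c\to y\wedge c$ is a step;
\item[(U2)] if $c$ minimizes $f$ on $[x\wedge c,c]$, then $x\vee c\to y\vee c$ is a step.
\end{itemize}
\end{definition}

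We write $x\Rightarrow y$ if $y$ is reached from $x$ by zero or more steps. Such a chain of steps, traversed in either direction, is a \emph{sweep}. Two elements are \emph{connected} if a sequence of sweeps joins them. An element $x$ is \emph{stable} if no single sweep joins it to an element of smaller value. Reversing the order of $L$ and all steps gives another step system, and we use this symmetry freely.

\begin{lemma}\label{lem:uncross}
Let $x\Rightarrow y$ and $c\in L$.
\begin{itemize}
\item[(i)] If $c$ minimizes $f$ on $[c,y\vee c]$, then $x\wedge c\Rightarrow y\wedge c$.
\item[(ii)] If $c$ minimizes $f$ on $[x\wedge c,c]$, then $x\vee c\Rightarrow y\vee c$.
\item[(iii)] If $c$ minimizes $f$ on $[x,y]$, then $x\Rightarrow c\Rightarrow y$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i) and (ii), apply (U1) or (U2) to each step of the sweep. The interval needed for a step lies inside the given one. Together they imply (iii).
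\end{proof}

\begin{lemma}\label{lem:interval}
If $x$ is stable and $d\Rightarrow x\Rightarrow u$, then $x$ minimizes $f$ on $[d,u]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:uncross}(iii), a sweep joins $x$ to each minimizer on $[x,u]$. So $x$ is itself a minimizer on $[x,u]$, and likewise on $[d,x]$. For $z\in[d,u]$ we get $f(z)\ge f(z\wedge x)+f(z\vee x)-f(x)\ge f(x)$.
\end{proof}

Stability concerns only single sweeps, but it controls the whole component.

\begin{lemma}\label{lem:cover}
If $x$ is stable and $y$ is connected to $x$, then there are $d\le y\le u$ with $d\Rightarrow x\Rightarrow u$. In particular, $f(x)\le f(y)$.
\end{lemma}
\begin{proof}
The claim holds for $y=x$. Suppose it holds for $y$, with witnesses $d$ and $u$. By symmetry it suffices to prove it for $y'$ when $y\to y'$ is a step. We keep $d$.

Let $c$ minimize $f$ on $[y\vee x,u]$. Lemma~\ref{lem:uncross}(i), applied to $x\Rightarrow u$, gives $x\Rightarrow c$. By Lemma~\ref{lem:interval}, $x$ minimizes $f$ on $[y\wedge x,x]$, so (U2) gives the step $y\vee x\to y'\vee x$. Since $c$ minimizes $f$ on $[y\vee x,c]$, a second use of (U2) gives the step $c\to y'\vee c$. Hence $x\Rightarrow y'\vee c$, and $y'\vee c$ is the new upper witness. The last assertion follows from Lemma~\ref{lem:interval}.
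\end{proof}

\begin{corollary}\label{cor:join}
If $x$ and $x'$ are stable and connected, then $f(x)=f(x')=f(x\vee x')$, and both $x\Rightarrow x\vee x'$ and $x'\Rightarrow x\vee x'$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:cover} gives $f(x)=f(x')$ and witnesses $d\le x'\le u$ with $d\Rightarrow x\Rightarrow u$. Both $x\wedge x'$ and $x\vee x'$ lie in $[d,u]$, so their values are at least $f(x)$. By submodularity both equal $f(x)$. Thus $x\vee x'$ minimizes $f$ on $[x,u]$, and Lemma~\ref{lem:uncross}(iii) gives $x\Rightarrow x\vee x'$. The same argument applies to $x'$.
\end{proof}

It remains to reach a stable element quickly, however many values $f$ takes.

\begin{lemma}[Growing-interval lemma]\label{lem:grow}
If $L$ has height $h$, then from any element $a$ we can reach a stable element by at most $h$ sweeps, each ending at a smaller value than it starts with.
\end{lemma}
\begin{proof}
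We maintain elements $d\Rightarrow x\Rightarrow u$ such that $x$ minimizes $f$ on $[d,u]$. Initially $d=x=u=a$.

Suppose $x$ is not stable. By symmetry, assume that $x\Rightarrow y$ with $f(y)<f(x)$. By Lemma~\ref{lem:uncross}(iii) we may assume that $y$ minimizes $f$ on $[x,y]$. Put $u'=u\vee y$. Lemma~\ref{lem:uncross}(ii), applied to $x\Rightarrow u$ with $c=y$, gives $y\Rightarrow u'$. Hence $x\Rightarrow u'$.

Let $x'$ minimize $f$ on $[x,u']$. Then $d\Rightarrow x\Rightarrow x'\Rightarrow u'$ and $f(x')\le f(y)<f(x)$. For $z\in[d,u']$ we have $z\wedge x\in[d,u]$ and $z\vee x\in[x,u']$, so
\[
f(z)\ \ge\ f(z\vee x)+f(z\wedge x)-f(x)\ \ge\ f(z\vee x)\ \ge\ f(x').
\]
We sweep from $x$ to $x'$ and continue with $(d,x',u')$.

Since $f(y)<f(x)$, the element $y$ lies outside $[d,u]$. As $y\ge d$, this means $u'>u$. Every round therefore strictly raises $u$ or strictly lowers $d$. All values taken by $d$ and $u$ form one chain, so there are at most $h$ rounds.
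\end{proof}

\begin{theorem}\label{thm:main}
In a step system of height $h$, any two connected elements $a$ and $b$ are joined by at most $2h+2$ sweeps. If $f$ is integer-valued, they are also joined by at most $f(a)+f(b)-2\min f+2$ sweeps.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:grow} to move from $a$ and from $b$ to stable elements, and join these by Corollary~\ref{cor:join}. If $f$ is integer-valued, each sweep of Lemma~\ref{lem:grow} lowers $f$ by at least one.
\end{proof}

\section{Short sequences for submodular functions}

\begin{theorem}\label{thm:sets}
Let $f\colon 2^{[n]}\to\mathbb R\cup\{\infty\}$ be submodular and let $\tau\in\mathbb R$. If two sets are joined by a sequence of flips along which $f\le\tau$, then they are joined by such a sequence of at most $2n(n+1)$ flips.
\end{theorem}
\begin{proof}
The sets of finite value form a lattice of height at most $n$. Let $X\to Y$ be a step if $X\subseteq Y$, $|Y\setminus X|\le1$, and $f(X),f(Y)\le\tau$. If $C$ minimizes $f$ on $[C,Y\cup C]$, then for $Z\in\{X,Y\}$ we have
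\[
f(Z\cap C)\le f(Z)+f(C)-f(Z\cup C)\le f(Z)\le\tau .
\]
This proves (U1), and (U2) is symmetric. A sweep makes at most $n$ flips, so Theorem~\ref{thm:main} gives the bound.
\end{proof}

Reachability is therefore in \NP{} whenever $f$ can be evaluated in polynomial time. This covers weighted cuts in graphs, digraphs and hypergraphs, as well as ferromagnetic energies with arbitrary external fields. The bound is already tight for quadratic functions.

\begin{theorem}\label{thm:lower}
For every $n=3m$ there are a quadratic submodular function on $n$ elements, a threshold, and two connected sets whose distance is at least $n^2/9$.
\end{theorem}
\begin{proof}
Take Boolean variables $x_j,y_j,z_j$ for $j\in[m]$. Let $g_j=-3mj$ for even $j$ and $g_j=-3mj-m$ for odd $j$. Let $b_j=1-g_{j-1}$, so that $0<b_1<\dots<b_m$. With $|z|=\sum_j z_j$, define
\[
f=\sum_{j=1}^m\Big(b_jx_j(1-y_j)+6m^2y_j(1-x_j)-3my_j\Big)+|z|\Big(1+2\sum_{j=1}^m(-1)^jy_j\Big).
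\]
After complementing $x_j$ and $y_j$ for even $j$, no quadratic coefficient is positive, so $f$ becomes submodular. Complementation preserves distances, and we keep the original variables. The threshold is $1$.

Let $P_j$ be the assignment with $x_i=y_i=1$ for $i\le j$, with $x_i=y_i=0$ for $i>j$, and with all $z_i$ equal to $j \bmod 2$. Then $f(P_j)=g_j$. Setting a pair $(x_i,y_i)\ne(1,1)$ to $(1,1)$ always strictly lowers $f$. Hence $P_j$ is the unique minimizer among assignments with $x_i=y_i=0$ for all $i>j$. We can move from $P_{j-1}$ to $P_j$ within the threshold by flipping $x_j$, then $y_j$, and then every $z_i$.

Now take any valid sequence from $P_0$ to $P_m$. It never has $(x_i,y_i)=(0,1)$, as this gives $f\ge 2m^2$. Fix $j\in[m]$ and consider the first flip of some $x_i$ or $y_i$ with $i\ge j$. It flips $x_i$ and raises $f$ by $b_i\ge1-g_{j-1}$. So it starts from $P_{j-1}$, and $i=j$. The sequence thus visits $P_0,\dots,P_m$ in order and has at least $m(m+2)$ flips.
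\end{proof}

\section{Short sequences of jumps}\label{sec:jumps}

Here $G$ may be directed, with an undirected edge counting as two arcs, and its vertices have weights $w\ge0$. Removing one token can move a whole component to the side of $s$, so Theorem~\ref{thm:sets} does not apply directly. We use a different step system.

A \emph{labeling} is a map $x\colon V(G)\to\{0,1,2\}$ with $x(s)=2$, $x(t)=0$, and no arc from a vertex labeled $2$ to one labeled $0$. Labelings form a lattice of height at most $2n$ under pointwise minimum and maximum. The set $S(x)=x^{-1}(1)$ is a separator. The function $f(x)=w(S(x))$ is a sum of functions of single labels, so it satisfies the submodular inequality with equality.

Put $U(x,y)=S(x)\cup S(y)$. Given a budget $K$, let $x\to y$ be a step if $x\le y$ and $w(U(x,y))\le K$.

\begin{lemma}\label{lem:sepsystem}
These steps define a step system.
\end{lemma}
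\begin{proof}
For $x\le y$ and any labeling $c$, we claim that
\[
w\big(U(x\wedge c,y\wedge c)\big)+f(y\vee c)\ \le\ w\big(U(x,y)\big)+f(c).
\]
We count how often a vertex $v$ occurs on each side. Let $\alpha$ indicate that $y(v)=1$ and let $\beta$ indicate that $v\in U(x,y)$, so $\alpha\le\beta$. If $c(v)=0$, the counts are $\alpha$ and $\beta$. If $c(v)=2$, both are $\beta$. If $c(v)=1$, the first term contains $v$ when $y(v)\ge1$ and the second when $y(v)\le1$, so the counts are $1+\alpha$ and $1+\beta$.

The claim implies (U1). For (U2), reverse all arcs, exchange $s$ and $t$, and replace each labeling $x$ by $2-x$.
\end{proof}

For a separator $S$, let $x_S$ be $1$ on $S$, $2$ on the vertices reachable from $s$ in $G-S$, and $0$ elsewhere.

\begin{lemma}\label{lem:tar}
Separators $A$ and $B$ of weight at most $K$ are joined under TAR with budget $K$ if and only if $x_A$ and $x_B$ are connected. Each sweep can be carried out with at most $n$ additions and $n$ removals.
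\end{lemma}
\begin{proof}
Let $S\subset S'$ differ by a valid flip, and put $z=x_S\vee x_{S'}$. Then $S(z)\subseteq S'$, so $x_S\to z$ and $x_{S'}\to z$ are steps. Conversely, to traverse a step from $x$ to $y$ in either direction, add $S(y)\setminus S(x)$ and then remove $S(x)\setminus S(y)$. Labels are monotone along a sweep, so no vertex is added twice or removed twice.
\end{proof}

The following equivalence is known~\cite{GNS}. We include the short proof.

\begin{lemma}\label{lem:tj}
Separators $A$ and $B$ of size $k$ are joined by jumps if and only if they are joined under TAR with budget $k+1$. A TAR sequence with $p$ additions yields a sequence of at most $p$ jumps.
\end{lemma}
\begin{proof}
A jump is an addition followed by a removal. Conversely, delete the sets of size $k+1$ from a TAR sequence. Each remaining set has at most one vertex that its predecessor lacks. We keep $k$ tokens covering the current set. When the next set $S'$ has an uncovered vertex, some token lies outside $S'$, and we jump it to that vertex.
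\end{proof}

\begin{theorem}\label{thm:jump}
Every yes-instance of TJ-VSR has a solution with at most $2n(r+1)$ jumps, and TJ-VSR is \NP-complete. With arbitrary nonnegative weights, every yes-instance under TAR has a solution with $\Oh(n^2)$ moves. Both bounds hold for directed graphs.
\end{theorem}
\begin{proof}
For unit weights, $f(x_A)=f(x_B)=k$ and $\min f=\lambda$. By Theorem~\ref{thm:main} with $K=k+1$, at most $2r+2$ sweeps are needed. Lemmas~\ref{lem:tar} and~\ref{lem:tj} turn each of them into at most $n$ jumps. This gives membership in \NP, and hardness is proved in~\cite{GNS}. For arbitrary weights, Theorem~\ref{thm:main} gives at most $4n+2$ sweeps.
\end{proof}

\section{Polynomial-time algorithm for fixed $r$}

We keep the notation of Section~\ref{sec:jumps}, with unit weights and $K=k+1$. For a labeling $x$, let $Z$ be the set of vertices that can reach $t$ in $G-S(x)$. Let $x^*$ be $0$ on $Z$, $1$ on the in-neighbors of $Z$ outside $Z$, and $2$ elsewhere. This is the largest labeling $y$ with $S(y)\subseteq S(x)$. In particular, $x\to x^*$ is a step if $f(x)\le K$, and $(x^*)^*=x^*$. If $x(v)=0$ and $v\ne t$, we write $x+v$ for the labeling obtained by raising $v$ to $1$.

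The procedure $\mathrm{Up}(x)$ takes a labeling of value $j=f(x)\le K$ and starts with $y=x$.
\begin{enumerate}
\item Replace $y$ by $y^*$. If $f(y)<j$, \emph{succeed} with $y$.
\item If $j<K$, call $\mathrm{Up}(y+v)$ for every $v\neq t$ with $y(v)=0$. If some call succeeds with $z$, set $y=z$ and return to 1.
\item Compute a minimizer $c$ of $f$ on $[x,y]$. If $f(c)<j$, \emph{succeed} with $c$. Otherwise \emph{fail} with $y$.
\end{enumerate}
The minimization in 3 is submodular minimization over a ring family, which takes polynomial time~\cite[Chapter 49]{Sch}.

\begin{lemma}\label{lem:up}
If $\mathrm{Up}(x)$ succeeds with $z$, then $x\Rightarrow z$ and $f(z)<j$. If it fails with $y$, then $x\Rightarrow y$ and $f(y)=j$, and every $z$ with $x\Rightarrow z$ and $f(z)\le j$ satisfies $z\le y$ and $f(z)=j$.
\end{lemma}
\begin{proof}
We use induction on $K-j$. Recursive calls are made at value $j+1$. Throughout the procedure, $x\Rightarrow y$ and $f(y)\le j$. Together with Lemma~\ref{lem:uncross}(iii), this proves the first claim.

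Suppose the procedure fails with $y$. We first show that no $z>y$ has $y\Rightarrow z$ and $f(z)\le j$. Otherwise, let $y\to y'$ be the first step of such a sweep with $y'\neq y$. Since $y=y^*$, some $v$ lies in $S(y')\setminus S(y)$. Then $y(v)=0$, $j<K$, and $y+v\to y'$ is a step. So $y+v\Rightarrow z$, and by induction $\mathrm{Up}(y+v)$ would have succeeded.

Now let $x\Rightarrow z$ with $f(z)\le j$. Since $y$ minimizes $f$ on $[x,y]$, Lemma~\ref{lem:uncross}(ii) gives $y\Rightarrow y\vee z$. Moreover, $f(y\vee z)\le f(z)+f(y)-f(y\wedge z)\le j$. Hence $y\vee z=y$. So $z\in[x,y]$, which implies $f(z)=j$.
\end{proof}

\begin{theorem}\label{thm:xp}
TJ-VSR can be decided in time $n^{\Oh(r+1)}$.
\end{theorem}
\begin{proof}
A call of $\mathrm{Up}$ returns to 1 at most $2n$ times, so it makes $\Oh(n^2)$ recursive calls. The recursion has depth at most $K-\lambda=r+1$.

Starting from $x_A$, apply $\mathrm{Up}$ and its mirror image, moving to the output after each success, until both fail. There are at most $r$ successes, and we end at a stable labeling $x$. Let $y_A$ be the output of the failed call $\mathrm{Up}(x)$. Define $y_B$ in the same way. We accept if and only if $y_A=y_B$.

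If we accept, then $x_A$ and $x_B$ are connected. Conversely, suppose they are connected. By Lemma~\ref{lem:cover}, $y_A$ and $y_B$ have the least value in their common component, so they are stable. By Corollary~\ref{cor:join}, $x\Rightarrow y_A\Rightarrow y_A\vee y_B$ and $f(y_A\vee y_B)=f(x)$. Lemma~\ref{lem:up} gives $y_B\le y_A$, and equality follows by symmetry. Lemmas~\ref{lem:tar} and~\ref{lem:tj} complete the proof.
\end{proof}

\section{A trichotomy for Boolean cost functions}

Let $\Gamma$ be a finite set of functions from Boolean tuples to $\mathbb Q\cup\{\infty\}$. An instance of $\textsc{Reconf}(\Gamma)$ consists of a rational threshold $\tau$, an objective
\[
f(x)=\sum_i w_ix_i+\sum_j c_j\,\varphi_j(x_{I_j}),
\]
and two assignments of value at most $\tau$. Here $w_i\in\mathbb Q$, $c_j\in\mathbb Q_{>0}$, $\varphi_j\in\Gamma$, and each $I_j$ is a tuple of distinct variables. Numbers are written in binary. We ask whether single flips join the two assignments while keeping $f\le\tau$.

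A \emph{square} of a function is a restriction $\psi$ obtained by fixing all but two arguments. If at least three values of $\psi$ are finite, its \emph{excess} is $\psi(00)+\psi(11)-\psi(01)-\psi(10)\in\mathbb Q\cup\{\pm\infty\}$. Such a square is \emph{repulsive} if its excess is positive and \emph{attractive} if it is negative. An assignment is \emph{feasible} if its value is finite.

If a square of $f$ has three feasible corners, then each term of $f$ is finite at these corners, and the excesses of the terms add up. So if $\Gamma$ has no repulsive square, or no attractive square, then the same holds for $f$.

\begin{lemma}\label{lem:local}
Suppose $f$ has no repulsive square, and let $D$ be a component of the feasible assignments under flips. Then $D$ is closed under $\wedge$ and $\vee$, and $f$ is submodular on $D$.
\end{lemma}
\begin{proof}
If the corners $01$ and $10$ of a square are feasible, along with one of $00$ and $11$, then all four are feasible. Let $(p_i)$ and $(q_j)$ be increasing paths in $D$ with a common start, ending at $x$ and $y$. By induction on $i+j$, every point $p_i\vee q_j$ lies in $D$. Indeed, each new point equals an earlier one or is the fourth corner of a square. This \emph{grid} contains increasing paths from $x$ and from $y$ to $x\vee y$. The same holds for decreasing paths and meets.

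Any $x,y\in D$ are reached by increasing paths from a common $z\in D$. To see this, follow a path from $x$ to $y$. An upward flip requires no change of $z$. For a downward flip from $y$ to $y'$, the grid of the decreasing paths from $y$ to $z$ and to $y'$ lets us replace $z$ by $z\wedge y'$.

It follows that $x\vee y\in D$, with decreasing paths to $x$ and $y$. Their grid gives $x\wedge y\in D$, with increasing paths to $x$ and $y$. Summing the excesses over the grid of these last two paths gives $f(x\wedge y)+f(x\vee y)-f(x)-f(y)\le0$.
\end{proof}

\begin{theorem}\label{thm:tri}
$\textsc{Reconf}(\Gamma)$ is \PSPACE-complete if $\Gamma$ has a repulsive square. It is \NP-complete if $\Gamma$ has an attractive square but no repulsive one. Otherwise it is in \textsf{P}.
\end{theorem}
\begin{proof}
Membership in \PSPACE{} follows from Savitch's theorem. Suppose there is no repulsive square, and let $D$ be the component of feasible assignments that contains the start. By Lemma~\ref{lem:local}, setting $f$ to $\infty$ outside $D$ gives a submodular function. Theorem~\ref{thm:sets} then gives membership in \NP.

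If there is no attractive square either, every square with three feasible corners has four, and its excess is zero. The same variables can then be flipped at every point of $D$. So $D$ is an easily computed subcube on which $f$ is affine. The answer is yes exactly when the target lies in $D$, since we can make the cost-decreasing flips first.

For hardness, note that large unary weights pin variables to constants, so we may use squares as terms. By adding an affine function, we can make a repulsive or attractive square zero at three corners and positive, possibly infinite, at the fourth. The fourth corner is $00$ or $11$ in the repulsive case and $01$ or $10$ in the attractive case. Scaling the square forbids that corner.

Now encode \textsc{Vertex Cover Reconfiguration} under TAR. We use one variable per vertex, unary costs that count the tokens, and one such term per edge. If $00$ is forbidden, the value $1$ stands for a token. If $11$ is forbidden, the value $0$ does. If $01$ or $10$ is forbidden, we can encode any bipartite graph by using opposite conventions on its two sides. Theorem~\ref{thm:known} gives both hardness claims.
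\end{proof}

\section{Gadgets for token sliding}

Both of our sliding reductions assemble a graph $G$ in the same way. We take a disjoint union of \emph{blocks}. Each block is bipartite, with some \emph{left} vertices in one class and some \emph{right} vertices in the other. We join $s$ to all left vertices and $t$ to all right vertices. Finally we add \emph{junctions}, which are vertices whose neighbors are all left or all right. The graph $G$ is bipartite.

\begin{observation}\label{obs:blocks}
A set is a separator if and only if it meets every left-to-right path inside every block.
\end{observation}

Indeed, a shortest $s$-$t$-path avoiding the set is induced. It therefore has exactly one left vertex, exactly one right vertex, and no junction.

Fix $r\in\{1,2\}$. There are three kinds of blocks.
\begin{itemize}
\item A \emph{bridge} is an edge with one left end and one right end.
\item A \emph{switch} $q$ is a complete bipartite graph between left vertices $L_q=\{\ell_1(q),\dots,\ell_{r+1}(q)\}$ and a set $R_q$ of $r+1$ right vertices, together with any number of \emph{doors}. A door is a further edge with one left and one right end. Its left end is joined to all of $R_q$. Its right end is never joined to a junction.
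\item A \emph{tape}, used only for $r=2$, has \emph{columns} $C_0,\dots,C_m$ of three vertices each, with $m$ odd. Its left vertices are $C_0$ and its right vertices are $C_m$. \emph{Layer} $p$ consists of all edges between $C_p$ and $C_{p+1}$, except that a \emph{marked} layer omits one edge $v_pw_p$, where $v_p\in C_p$. No two consecutive layers are marked, and neither are the first and last.
\end{itemize}
These blocks need exactly $1$, $r+1$ plus the number of doors, and $3$ tokens, respectively. Thus $\lambda$ is the sum of these numbers. We use $\lambda+r$ tokens.

A set is \emph{full} if all its vertices carry tokens. In every separator exactly one of $L_q$ and $R_q$ is full, since filling both takes $r+1$ spare tokens. The switch is \emph{on} if $R_q$ is full and \emph{off} otherwise. A slide that changes its state \emph{toggles} it. Set aside the tokens on the full sides, one token on each bridge and door, and three tokens on each tape. We call the remaining $r$ tokens \emph{robots}.

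The nodes of the \emph{robot graph} are the junctions, the bridges, the doors of switches that are on, the vertices on non-full sides of switches, and the tape vertices outside full columns. Each bridge or door counts as one node, and adjacency is inherited from $G$. Our starting configurations have no robot on a door.

\begin{lemma}\label{lem:switch}
The following hold along any sequence of slides.
\begin{itemize}
\item[(i)] A slide that takes a token off the full side of a switch toggles it. Just before and just after this slide, all robots are on the non-full side of that switch.
\item[(ii)] While a switch is off, its doors hold no robot and their tokens do not move.
\item[(iii)] Apart from toggles and slides within a tape, robots move only along edges of the robot graph.
\end{itemize}
Conversely, if all robots are on the non-full side of a switch, it can be toggled so as to leave them on any $r$ vertices of the other side. If every tape has a full column, the robots can be rearranged arbitrarily within their components of the robot graph.
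\end{lemma}
\begin{proof}
After the slide in (i), the other side is full. So the slide ends on that side, which already held $r$ tokens, and these are all the robots.

When $q$ is off, $R_q$ has a free vertex, so the left end of each door stays occupied. By (i), no robot is on a door when $q$ is turned off. This proves (ii).

A token can leave a bridge or door only if both ends are occupied, and a slide between the two ends moves no robot. With (i) and (ii), this proves (iii).

To turn $q$ on, slide any token of $L_q$ to the free vertex of $R_q$. To turn it off, first slide all door tokens to their left ends, and then slide any token of $R_q$ to the free vertex of $L_q$. A robot can enter a bridge or door of the robot graph once its token has slid to the far end, and it can leave from either end. Finally, unlabeled tokens on a connected graph can be moved to any set of the same size.
\end{proof}

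A \emph{wire} between left vertices $a$ and $b$, \emph{guarded} by a set of $g$ switches, is a path $a,j_0,c_1,j_1,\dots,c_g,j_g,b$. The $j_i$ are new junctions, and the $c_i$ are the left ends of new doors, one for each guard. Robots can pass through the wire exactly when all guards are on. Otherwise it offers only dead ends.

In both reductions, one junction, the \emph{hub}, is adjacent to all of $\bigcup_q R_q$. No other junction is adjacent to these vertices. A configuration is \emph{idle} if every robot is on the hub or on $R_q$ for some switch $q$ that is off. From an idle configuration, any switch that is off can be turned on, and no other toggle is possible. The robots are then on $L_q$ and cannot reach the hub. The next toggle therefore turns a switch off and gives an idle configuration again.

We now turn to tapes. For a marked layer $p$, put $D_p=(C_p\cup C_{p+1})\setminus\{v_p,w_p\}$. The \emph{cores} of a tape are its columns and the sets $D_p$. Tokens block the tape if and only if some core is full. Indeed, if none is full, we can choose a free vertex in every column so that the two choices on each marked layer are adjacent.

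A tape holds at most five tokens, so at most one column is full. Its index is the \emph{head}. At a toggle, every tape holds exactly three tokens and so has a head.

Consider a \emph{phase}, meaning the part of a sequence between two consecutive toggles, and a tape $T$. Delete $T$ from the robot graph. The components with a neighbor in $C_0$ form the \emph{low side} of $T$, and those with a neighbor in $C_m$ form its \emph{high side}.

\begin{lemma}\label{lem:tape}
Suppose the two sides of $T$ are disjoint and contain no vertex of another tape. Let $\rho$ be the number of robots on them when the phase starts. Suppose these robots all start on one side and all end on one side.
\begin{itemize}
\item[(i)] If $\rho=0$, or if they end on the side where they started, the head ends where it started.
\item[(ii)] If they cross from high to low, the head moves from some $p$ to $p+1$. If they cross from low to high, it moves from some $p+1$ to $p$. If $\rho=1$, then layer $p$ is marked in both cases.
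\end{itemize}
Conversely, if $2\le p\le m-3$, each crossing in (ii) can be made by two robots, and by one robot if layer $p$ is marked.
\end{lemma}
\begin{proof}
First consider a slide for which no core is full both before and after. It takes a token from a core $Z$ that was full to a core $Z'$ that becomes full, and $|Z\cup Z'|\le4+\rho$. Two columns have six vertices. The union of $D_p$ with $C_p$ or $C_{p+1}$ has five. Every other pair of cores has at least seven. So one of the following holds for some $p$:
\begin{itemize}
\item[(a)] $\{Z,Z'\}=\{C_p,C_{p+1}\}$ and $\rho=2$;
\item[(b)] one core is $D_p$, the other is $C_p$ or $C_{p+1}$, and $\rho\ge1$.
\end{itemize}
In particular, nothing changes if $\rho=0$.

For $\rho\ge1$ we define an invariant $\pi$. If $D_p$ is full, let $\pi=p$. If $C_p$ is full, each of the $\rho$ robots is either below the head (on the low side or in a lower column) or above it. Let $\pi=p$ if all are above and $\pi=p-1$ if all are below. If one is above and one below, let $\pi$ be whichever of the layers $p-1$ and $p$ is marked, or a dummy symbol if neither is. The two rules agree when both apply. For example, if $D_p$ and $C_p$ are full, both robots are in $C_{p+1}$.

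If some core is full before and after a slide, then $\pi$ is unchanged, since no robot can pass a full column. In case (a), the configuration containing one column has both robots in the other, so $\pi=p$ before and after. In case (b), layer $p$ is marked, and the configuration containing the column has a robot in the other column of that layer. Again $\pi=p$ before and after.

Thus the head is $\pi$ when all robots are on the high side, and $\pi+1$ when all are on the low side. A single robot can change sides only through case (b), so layer $\pi$ is then marked. This proves (i) and (ii).

For the converse, the columns on either side of the head induce a connected graph, so robots can walk to and from the columns next to the head. By symmetry we cross from high to low. Two robots occupy two vertices of $C_{p+1}$, and a token of $C_p$ slides to the third. A single robot instead occupies one vertex of $C_{p+1}\setminus\{w_p\}$. The token on $v_p$ slides to the other, which fills $D_p$, and then a token of $C_p$ slides to $w_p$. In both cases $C_{p+1}$ is now full and the robots are in $C_p$.
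\end{proof}

\section{Hardness of sliding with one spare token}

\begin{theorem}\label{thm:pspace}
TS-VSR is \PSPACE-complete on bipartite graphs, even when $r=1$.
\end{theorem}
\begin{proof}
Membership follows from Savitch's theorem. We reduce from \textsc{Vertex Cover Reconfiguration} under TJ on a graph $H$. Take a switch for each vertex of $H$, the hub, and one bridge. For each $v\in V(H)$, join $\ell_1(v)$ to the left end of the bridge by a wire guarded by $N_H(v)$. We encode a vertex cover $C$ by the idle configuration in which exactly the switches of $C$ are on, the robot is on the hub, and all bridge and door tokens are on left ends.

Suppose that $C$ and $C'=(C\cup\{v\})\setminus\{u\}$ are vertex covers that differ by a jump. Then $N_H(v)\subseteq C$ and $N_H(u)\subseteq C'$. The robot can turn $v$ on, walk through the wires of $v$ and $u$, and turn $u$ off. It then returns to the hub, and the bridge and door tokens slide to their left ends.

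Conversely, consider an idle configuration whose switches that are on form a vertex cover $C$. The next two toggles turn on some $v\notin C$ and turn off some $u\in C\cup\{v\}$. Either $u=v$, or the robot has passed through the wire of $u$, so that $N_H(u)\subseteq C\cup\{v\}$. In both cases $(C\cup\{v\})\setminus\{u\}$ is a vertex cover. Every sequence of slides between two encodings therefore gives a sequence of jumps in $H$.
\end{proof}

\section{Hardness of sliding for parameter $k$}

The previous reduction uses a switch for every vertex of $H$. To bound the number of tokens, we store the input in tapes instead.

A \emph{tape automaton} consists of tapes and a simple graph whose vertices are \emph{states} and whose edges are \emph{instructions}. Each instruction is oriented, names one tape, and is either \emph{plain} or \emph{checked}. A configuration is a state together with a head position for each tape. Traversing an instruction along its orientation moves the head of its tape from some $p$ to $p+1$. Traversing it in reverse moves the head from $p+1$ to $p$. A checked instruction can be traversed only if layer $p$ is marked. A run is \emph{safe} if every head stays between $2$ and $m-2$.

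\begin{lemma}\label{lem:sim}
Given a tape automaton with at least two states and two of its configurations, we can construct in logarithmic space a bipartite TS-VSR instance with $r=2$ and the following properties. The number of tokens is linear in the number of states, instructions and tapes. A safe run between the configurations yields a solution, and a solution yields a run.
\end{lemma}
\begin{proof}
Take the tapes, a switch for each state, and the hub. For each tape $T$, let $T^-$ be a vertex of $C_0$. Add a bridge, join its right end to a vertex of $C_m$ through a junction, and call its left end $T^+$.

For an instruction on $T$ oriented from $q$ to $q'$, add the following wires, all guarded by $\{q,q'\}$:
\begin{itemize}
\item wires from $\ell_1(q)$ to $T^-$ and from $\ell_1(q')$ to $T^+$;
\item if it is plain, wires from $\ell_2(q)$ to $T^-$ and from $\ell_2(q')$ to $T^+$;
\item if it is checked, a wire from $\ell_2(q)$ to $\ell_2(q')$.
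\end{itemize}
No wire is attached to any $\ell_3(q)$. We encode a configuration with state $q$ by an idle configuration in which only $q$ is on and the tapes have the given heads. By Lemma~\ref{lem:switch}, all such encodings of one configuration can reach each other.

To simulate a move from $q$ to $q'$ in a safe run, turn $q'$ on and leave the robots on $\ell_1(q')$ and $\ell_2(q')$. If the instruction is plain, both robots cross $T$. If it is checked, one crosses $T$ and the other takes the direct wire. By Lemma~\ref{lem:tape}, this is possible and moves the head as required. The robots arrive on $L_q$ and turn $q$ off.

Conversely, start from an encoding with state $q$ and let the next toggle turn $q'$ on. In the following phase, only wires guarded by $\{q,q'\}$ can be passed. If no instruction joins $q$ and $q'$, the robots can only turn $q'$ off again, and no head changes. Otherwise let $T$ be the tape of this instruction. It is the only tape that the robots can reach, and its two sides are disjoint. The vertices of $L_{q'}$ wired to $T$ lie on one side, and those of $L_q$ on the other. There are two cases.

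If the phase ends by turning $q'$ off, the robots that can reach $T$ end on the side where they started. By Lemma~\ref{lem:tape}(i), we return to the same configuration of the automaton.

If the phase ends by turning $q$ off, no robot started on $\ell_3(q')$, since that node is isolated in the robot graph. So the robots started on $\ell_1(q')$ and $\ell_2(q')$. Both crossed $T$ if the instruction is plain, and exactly one did if it is checked. By Lemma~\ref{lem:tape}(ii), the automaton has made a legal move from $q$ to $q'$.
\end{proof}

\begin{theorem}\label{thm:xl}
TS-VSR parameterized by $k$ is \XL-complete on bipartite graphs, even when $r=2$.
\end{theorem}
\begin{proof}
The reconfiguration graph is undirected and has at most $n^k$ vertices. Reingold's logarithmic-space algorithm for undirected connectivity~\cite{Rei} lets us both recognize separators and search this graph in space $\Oh(k\log n)$. So the problem is in \XL.

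For hardness, take an instance of \textsc{Independent Set Reconfiguration} under TJ, with $\kappa$ tokens on a graph $H$ with vertex set $[N]$. Give each vertex $u$ the code $a_u=u+3Nu^2$. The sum $a_u+a_v$ determines $u+v$ and $u^2+v^2$, and hence the multiset $\{u,v\}$.

For $1\le i\le j\le\kappa$ we create a tape $T_{ij}$ with $m=4a_N+3$. A vector $x\in\mathbb Z^\kappa$ is represented by placing the head of $T_{ij}$ at $2(x_i+x_j)$. On $T_{ii}$ we mark the layers $4a_u$ for $u\in[N]$. On $T_{ij}$ with $i<j$ we mark the layers $2(a_u+a_v)$ for distinct non-adjacent $u$ and $v$. Only even layers are marked, and the first and last are not. Call $x$ \emph{valid} if it lists the codes of $\kappa$ distinct, pairwise non-adjacent vertices. Then $x$ is valid exactly when, on every tape, the layer indexed by the head is marked.

The automaton has a central state $q_0$. It also has a state $q_\delta$ for each vector $\delta$ of the form $e_i$ or $e_i-e_j$ with $i<j$, where the $e_i$ are the unit vectors. For each $\delta$ we add the following, using new internal states.
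\begin{itemize}
\item A \emph{test path} from $q_0$ to $q_\delta$. For each tape, it has a checked instruction oriented along the path, followed by a plain instruction oriented against it. The path can be traversed, in either direction, exactly when $x$ is valid. It leaves $x$ unchanged.
\item A cycle through $q_\delta$ made of plain instructions. One turn moves the head of each $T_{ij}$ by $2(\delta_i+\delta_j)$, and so adds $\delta$ to $x$. The cycle has length at least four.
\end{itemize}
The start and target configurations have state $q_0$ and represent the two independent sets, each listed in an arbitrary order.

A walk that enters one of these paths or cycles and turns back has no net effect. So between consecutive visits to $q_0$, the vector $x$ changes by an integer multiple of a single $\delta$, and it is valid at both visits. For $\delta=e_i$ this is a jump of token $i$, or no change. For $\delta=e_i-e_j$ the sum $x_i+x_j$ is preserved, so the two tokens stay in place or exchange names. Every run therefore gives a sequence of jumps in $H$.

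Conversely, each jump can be made with the cycle of some $e_i$, and the final order can be corrected with the cycles of the vectors $e_i-e_j$. During this run all heads stay between $4$ and $4a_N+1=m-2$, so it is safe.

The automaton has $\Oh(\kappa^4)$ states, instructions and tapes, and its tapes have length $\Oh(N^3)$. It can be written down in space $\Oh(g(\kappa)+\log N)$ for a computable $g$. Lemma~\ref{lem:sim} and Theorem~\ref{thm:known} complete the proof.
\end{proof}

Theorems~\ref{thm:pspace} and~\ref{thm:xl} extend to every larger fixed $r$ by adding isolated vertices that carry tokens.

\section{Concluding Remarks}

Submodularity accounts for the membership of bipartite vertex cover reconfiguration in \NP, and it gives the same conclusion for separators, cuts and ferromagnetic energies, with quadratic sequences throughout. Among Boolean cost functions with unary costs, a single repulsive square is enough to make the problem \PSPACE-complete. For separators, the two token models agree at $r=0$ and diverge immediately afterwards: jumping stays polynomial for every fixed $r$, while sliding is \PSPACE-complete from $r=1$ on.

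Step systems require neither distributivity nor steps of bounded size. It would be interesting to apply Theorem~\ref{thm:main} to other lattices, such as lattices of subspaces, and to see how much of the trichotomy survives without unary costs.

\begin{thebibliography}{99}
\bibitem{BS} D. Bienstock and P. Seymour. Monotonicity in graph searching. \emph{J. Algorithms} 12, 1991.
\bibitem{BGS} H. L. Bodlaender, C. Groenland, and C. M. F. Swennenhuis. Parameterized complexities of dominating and independent set reconfiguration. \emph{IPEC} 2021. arXiv:2106.15907.
\bibitem{BDMMP} N. Bousquet, Q. Deschamps, A. Mary, A. E. Mouawad, and T. Pierron. The tape reconfiguration problem and its consequences for dominating set reconfiguration. \emph{ESA} 2025.
\bibitem{BMP} L. Bulteau, B. Marchand, and Y. Ponty. A new parametrization for independent set reconfiguration and applications to RNA kinetics. \emph{IPEC} 2021.
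\bibitem{CMO} E. W. Chambers, A. de Mesmay, and T. Ophelders. On the complexity of optimal homotopies. \emph{SODA} 2018.
\bibitem{DGLR} E. D. Demaine, I. Grosof, J. Lynch, and M. Rudoy. Computational complexity of motion planning of a robot through simple gadgets. \emph{FUN} 2018.
\bibitem{MSR} G. C. M. Gomes, C. Legrand-Duchesne, R. Mahmoud, A. E. Mouawad, Y. Okamoto, V. F. dos Santos, and T. C. van der Zanden. Minimum separator reconfiguration. \emph{IPEC} 2023.
\bibitem{GNS} G. C. M. Gomes, S. H. Nogueira, and V. F. dos Santos. Some results on vertex separator reconfiguration. \emph{RAIRO Oper. Res.} 59(1):725--742, 2025.
\bibitem{GKMP} P. Gopalan, P. G. Kolaitis, E. Maneva, and C. H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. \emph{SIAM J. Comput.} 38, 2009.
\bibitem{Ito} T. Ito, E. D. Demaine, N. J. A. Harvey, C. H. Papadimitriou, M. Sideri, R. Uehara, and Y. Uno. On the complexity of reconfiguration problems. \emph{Theoret. Comput. Sci.} 412, 2011.
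\bibitem{KMM} M. Kami\'nski, P. Medvedev, and M. Milani\v{c}. Complexity of independent set reconfigurability problems. \emph{Theoret. Comput. Sci.} 439, 2012.
\bibitem{LM} D. Lokshtanov and A. E. Mouawad. The complexity of independent set reconfiguration on bipartite graphs. \emph{ACM Trans. Algorithms} 15, 2019.
\bibitem{Mid} A. A. Middleton. Computational complexity of determining the barriers to interface motion in random systems. \emph{Phys. Rev. E} 59, 1999.
\bibitem{MNPR} A. E. Mouawad, N. Nishimura, V. Pathak, and V. Raman. Shortest reconfiguration paths in the solution space of Boolean formulas. \emph{SIAM J. Discrete Math.} 31, 2017.
\bibitem{Nag} H. Nagamochi. Linear layouts in submodular systems. \emph{ISAAC} 2012.
\bibitem{OM} N. Ohsaka and T. Matsuoka. Reconfiguration problems on submodular functions. \emph{WSDM} 2022. arXiv:2111.14030.
\bibitem{Rei} O. Reingold. Undirected connectivity in log-space. \emph{J. ACM} 55, 2008.
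\bibitem{Sch} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Tam} H. Tamaki. A polynomial time algorithm for bounded directed pathwidth. \emph{WG} 2011.
\bibitem{Tho} R. Thomas. A Menger-like property of tree-width: the finite case. \emph{J. Combin. Theory Ser. B} 48, 1990.
\end{thebibliography}

\end{document}
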